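\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\setR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local existence for relativistic perfect fluids]
{A short proof of local existence for self gravitating relativistic
perfect fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the reduced Einstein--Euler system with asymptotically flat
data, a polytropic equation of state and a density which may vanish.
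Brauer and Karp stated a local existence and uniqueness theorem for this
system in weighted Sobolev spaces, with the metric and the fluid both in
$H^{s+1}_{\rm loc}$, $\frac32<s<\frac2{\gamma-1}+\frac12$. We give a short
proof for the whole range of the parameters. It rests on a division of the
symbol of the wave operator by the symbol of the fluid, whose remainder is
elliptic because sound is slower than light.

One part of their statement has to be changed: the weight claimed for the
fluid variables is too large by one. We show this by an example, and we
prove the theorem with the largest weight for which it is true.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem for an isolated
perfect fluid in general relativity. The unknowns are a metric
$g_{\alpha\beta}$ of signature $(-,+,+,+)$, an energy density
$\epsilon\geq0$ and a four-velocity $u^\alpha$. They obey the Einstein
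equations
\begin{equation*}
R_{\alpha\beta}-\tfrac12Rg_{\alpha\beta}=8\pi T_{\alpha\beta},\qquad
T^{\alpha\beta}=(\epsilon+p)u^\alpha u^\beta+pg^{\alpha\beta},
\end{equation*}
together with the Euler equations and the normalization condition
\begin{equation}\label{eq:euler}
\nabla_\alpha T^{\alpha\beta}=0,\qquad g_{\alpha\beta}u^\alpha u^\beta=-1.
\end{equation}
The pressure is $p=K\epsilon^\gamma$, where $K>0$ and $\gamma>1$, and the
speed of sound $\sigma=\sqrt{dp/d\epsilon}$ is required to be less than
one. Greek indices run from $0$ to $3$, Latin indices from $1$ to $3$, and
$x^0=t$. We write $\pa$ for all first derivatives and $\pa_x$ for the
spatial ones.

The Euler equations degenerate in vacuum. Following Makino \cite{Mak}, one
therefore replaces the density by the variable $w$ defined by
\begin{equation*}
\epsilon=w^\lambda,\qquad \lambda=\frac2{\gamma-1}.
\end{equation*}
In harmonic gauge the result is a system of wave equations for $g$, coupled
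to a symmetric hyperbolic system for $W=(w,u^0-1,u^a)$. Along these lines
Rendall \cite{Ren} constructed smooth solutions, and Oliynyk \cite{Oli}
solutions in weighted Sobolev spaces of integer order. For the vacuum
equations Hughes, Kato and Marsden \cite{HKM} reached the regularity
$(g,\pa_tg)\in H^{s+1}\times H^s$, $s>\frac32$, and Karp \cite{Kar} carried
this over to Triebel's weighted spaces $H_{s,\delta}$. The main theorem of
Brauer and Karp \cite[Theorem 2.3]{BK} asserts the same regularity in the
presence of a fluid, for $\frac32<s<\lambda+\frac12$ and
$\delta\geq-\frac32$. It states that $g$ differs from the Minkowski metric
by an element of $H_{s+1,\delta}$ and that
\begin{equation}\label{eq:printed}
W\in C([0,T],H_{s+1,\delta+1})\cap C^1([0,T],H_{s,\delta+2}).
\end{equation}

Our aim is a simple proof of that theorem. It cannot be proved exactly as
printed, because both halves of \eqref{eq:printed} are false, even for data
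which satisfy the constraints. The normalization of $u$ ties $u^0-1$ to
$g_{00}+1$, so the fluid cannot have a better weight than the metric
(Proposition \ref{prop:sharp}). We prove the theorem with the two weights
in \eqref{eq:printed} lowered by one, which is optimal. All the data and
parameters of \cite{BK} are admitted, and the differentiability of the
fluid and the assertions about the metric are unchanged.

The main difficulty is an apparent loss of one derivative. The Euler
equations contain the Christoffel symbols, which lie only in
$H^s_{\rm loc}$, so the energy estimate gives only $W\in H^s_{\rm loc}$.
For $s\leq\frac52$ this does not even make $W$ Lipschitz. (This term is not
estimated in the sketch of the proof of \cite[Lemma 5.3]{BK}.) The remedy
can be seen in the model
\begin{equation*}
\pa_t^2v=\Delta v,\qquad \pa_tW=\pa_1v.
\end{equation*}
Here $Z=\Delta W-\pa_1\pa_tv$ does not depend on $t$, and therefore $W$
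stays as regular as $v$. We obtain such a quantity $Z$ for the
Einstein--Euler system by a division of polynomials.

That a slow field gains regularity from a faster wave is a known principle.
It appears for the Vlasov--Maxwell system in Glassey and Strauss \cite{GS}
and in Bouchut, Golse and Pallard \cite{BGP}. The closest precedent is due
to Had\v zi\'c and Speck \cite{HS}, who recover a derivative in the
Einstein--dust system by commuting the equations with a suitable operator
and using elliptic estimates. Lemma \ref{lem:Z} is a version of this idea
in which the slow field solves a hyperbolic system.

The rest of the proof uses standard tools. The symmetric form of the Euler
equations is that of \cite{BK}. The conjugation with $(1-\Delta)^{r/2}$ and
the form of the fixed point argument are Kato's \cite{Kat}. Weighted
estimates with coefficients one derivative smoother than the solution are
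due to Karp \cite{Kar} and to Brauer and Karp \cite{BK2}. We obtain them by
solving the equation separately on each dyadic annulus and adding the
solutions. In this way we need neither the weighted inner products and
commutator computations of \cite{BK}, nor the smoothness of $w^\lambda$
along the iteration, nor a separate proof of continuity in time. No result
of \cite{BK,BK2,Kar} is used. We quote only the calculus inequalities in
$H^s(\setR^3)$, the $L^2$ theory of linear symmetric hyperbolic systems,
and the $H^2$ estimate for elliptic systems.

Section \ref{sec:results} contains the statements. In Section
\ref{sec:system} we examine the equations and construct $Z$. Section
\ref{sec:spaces} collects the properties of the weighted spaces, and
Section \ref{sec:energy} treats the linear problem. The fixed point
argument is in Section \ref{sec:iteration}, and the proof is completed in
Section \ref{sec:proof}. The counterexample is in the Appendix.

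\section{The main results}\label{sec:results}

We begin with the function spaces. Fix $\phi_0\in C_0^\infty(\{|x|<2\})$
with $0\leq\phi_0\leq1$ and $\phi_0=1$ for $|x|\leq1$. Put
$\phi_j(x)=\phi_0(2^{-j}x)-\phi_0(2^{1-j}x)$ for $j\geq1$, so that
$\phi_j\geq0$ and $\sum\phi_j=1$. Dilation in space is denoted by
$f^{(j)}(x)=f(2^jx)$.

\begin{defn}[Triebel \cite{Tri}]
For $r\geq0$ and $\rho\in\setR$, the space $H_{r,\rho}$ consists of the
functions on $\setR^3$ for which
\begin{equation*}
\|f\|_{r,\rho}^2=\sum_{j=0}^\infty2^{(3+2\rho)j}
\big\|(\phi_jf)^{(j)}\big\|_{H^r}^2<\infty.
\end{equation*}
\end{defn}

Other dyadic cutoffs, such as those of \cite{BK}, give equivalent norms. A
connected Riemannian $3$-manifold $(\mathcal M,h)$ with
$h\in H^{s+1}_{\rm loc}$ is \emph{asymptotically flat of class
$H_{s+1,\delta}$} if it consists of a compact part and finitely many ends,
each of them the exterior of a ball in $\setR^3$ on which
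$h_{ab}-\delta_{ab}\in H_{s+1,\delta}$. Norms on $\mathcal M$ are defined
by a partition of unity.

Let $\eta$ be the Minkowski metric. The reduced Einstein equations are
\begin{equation}\label{eq:einstein}
g^{\mu\nu}\pa_\mu\pa_\nu g_{\alpha\beta}=H_{\alpha\beta}(g,\pa g)
-8\pi w^\lambda\big((1-Kw^2)g_{\alpha\beta}+2(1+Kw^2)u_\alpha u_\beta\big),
\end{equation}
where $H$ is a quadratic form in $\pa g$ which depends smoothly on $g$. The
Euler equations are taken in the form
\begin{equation}\label{eq:makino}
\begin{aligned}
\kappa^2u^\nu\pa_\nu w+\kappa\sigma P^\nu{}_\beta\nabla_\nu u^\beta&=0,\\
\kappa\sigma P^\nu{}_\alpha\pa_\nu w
+(g_{\alpha\beta}+2u_\alpha u_\beta)u^\nu\nabla_\nu u^\beta&=0,
\end{aligned}
\end{equation}
where
\begin{equation*}
P_{\alpha\beta}=g_{\alpha\beta}+u_\alpha u_\beta,\qquad
\sigma=\sqrt{\gamma K}\,w,\qquad
\kappa=\frac{\lambda\sqrt{\gamma K}}{1+Kw^2}.
\end{equation*}
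Suppose that $u$ is a unit vector, $w\geq0$ and $\lambda\geq1$. Multiplying
the two lines of \eqref{eq:makino} by $\lambda w^{\lambda-1}\kappa^{-2}$
and by $\epsilon+p$ gives
\begin{equation}\label{eq:split}
u^\nu\pa_\nu\epsilon+(\epsilon+p)\nabla_\nu u^\nu=0,\qquad
P^\nu{}_\alpha\pa_\nu p+(\epsilon+p)u^\nu\nabla_\nu u_\alpha=0,
\end{equation}
which are the components of $\nabla_\alpha T^{\alpha\beta}=0$ along $u$ and
orthogonal to $u$. Thus \eqref{eq:makino} implies \eqref{eq:euler}, and the
converse holds where $w>0$. In vacuum \eqref{eq:euler} does not determine
$u$. Uniqueness therefore refers to \eqref{eq:makino}, as it does in the
proof in \cite{BK}.

The initial data are $h$, a second fundamental form $K_{ab}$, and
$W_0=(w,u^0-1,u^a)|_{t=0}$. At $t=0$ we prescribe
\begin{equation}\label{eq:data}
\begin{gathered}
g_{00}=-1,\qquad g_{0a}=0,\qquad g_{ab}=h_{ab},\qquad
\pa_tg_{ab}=-2K_{ab},\\
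\pa_tg_{00}=2\tr_hK,\qquad
\pa_tg_{0c}=h^{ab}\big(\pa_ah_{bc}-\tfrac12\pa_ch_{ab}\big).
\end{gathered}
\end{equation}
The second line is the harmonic gauge condition at $t=0$. The existence
proof works for any choice of $\pa_tg|_{t=0}\in H_{s,\delta+1}$.

These formulas presuppose $\mathcal M=\setR^3$. On other manifolds we give
them their usual meaning \cite[Chapter 7]{HE}. We fix a smooth metric
$\hat h$ which is Euclidean far out in each end, put $\eta=-dt^2+\hat h$,
and read $\pa$ as the covariant derivative of $\eta$ and the Christoffel
symbols $\Gamma$ as $\nabla-\pa$. Then $H$ contains in addition a smooth
function of $(x,g)$ which is linear in the curvature of $\hat h$.

\begin{thm}[Main result]\label{thm:main}
Let $\delta\geq-\frac32$ and $\frac32<s<\frac2{\gamma-1}+\frac12$. If
$\frac2{\gamma-1}$ is an integer, any $s>\frac32$ is allowed. Let
$(\mathcal M,h)$ be asymptotically flat of class $H_{s+1,\delta}$, and let
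\begin{equation*}
K_{ab}\in H_{s,\delta+1},\qquad W_0\in H_{s+1,\delta}\cap H_{s,\delta+1}.
\end{equation*}
Suppose that at $t=0$
\begin{equation}\label{eq:physical}
w\geq0,\qquad\sigma^2<1,\qquad g_{\alpha\beta}u^\alpha u^\beta=-1.
\end{equation}
Then for some $T>0$ the system \eqref{eq:einstein}, \eqref{eq:makino} has
exactly one solution with these data such that
\begin{gather}
g-\eta\in C([0,T],H_{s+1,\delta}),\qquad
\pa_tg\in C([0,T],H_{s,\delta+1}),\label{eq:gclass}\\
W\in C([0,T],H_{s+1,\delta})\cap C^1([0,T],H_{s,\delta+1}).
\label{eq:Wclass}
\end{gather}
This solution satisfies \eqref{eq:physical} and \eqref{eq:euler} on
$[0,T]$, and
\begin{equation}\label{eq:extra}
\pa_tw,\quad\pa_tu^\alpha+\Gamma^\alpha_{00}\ \in\ C([0,T],H_{s,\delta+2}).
\end{equation}
\end{thm}

\begin{rem}[Comparison with \cite{BK}]
The hypothesis $W_0\in H_{s+1,\delta+1}$ of \cite{BK} implies ours. The
condition $\sigma^2<1$ is a standing assumption there, and the initial
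normalization of $u$ is necessary for the conclusion. Since
$h_{ab}-\delta_{ab}$ need not lie in $H_{s,\delta+1}$, the notation
$g-\eta\in C^1([0,T],H_{s,\delta+1})$ of \cite{BK} stands for the second
half of \eqref{eq:gclass}. So the only assertion which is weakened is
\eqref{eq:printed}. By \eqref{eq:extra}, the weight claimed there for
$\pa_tW$ is correct up to the single term $\Gamma^\alpha_{00}$. As in
\cite[Theorem 2.3]{BK}, the theorem concerns the reduced equations, and the
constraints are not assumed.
\end{rem}

\begin{prop}[The weight is optimal]\label{prop:sharp}
For all $\gamma,s,\delta$ as in Theorem \ref{thm:main} there are smooth
data on $\setR^3$, with $W_0=0$, which satisfy its hypotheses and the
Einstein constraint equations and have the following property. For every
$T>0$, every $\delta'>\delta$ and every solution of \eqref{eq:einstein},
\eqref{eq:euler} in the class \eqref{eq:gclass}, \eqref{eq:Wclass},
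\begin{equation*}
\pa_tW(0)\notin H_{s,\delta'+1}\qquad\text{and}\qquad
W\notin C([0,T],H_{s+1,\delta'}).
\end{equation*}
\end{prop}

The choice $\delta'=\delta+1$ disproves \eqref{eq:printed}. From now on
$s$ and $\delta$ are as in Theorem \ref{thm:main}; in particular
$\lambda\geq1$. We take $\mathcal M=\setR^3$ until the end of Section
\ref{sec:proof}, where general manifolds are treated.

\section{The hyperbolic system}\label{sec:system}

\subsection{The characteristics of the fluid}

Put $v=g-\eta$ and $U=(v,W)\in\setR^{15}$. The principal part of
\eqref{eq:makino} in $W$ is $A^\nu(U)\pa_\nu W$, with the symmetric
matrices
\begin{equation*}
A^\nu=\begin{pmatrix}\kappa^2u^\nu&\kappa\sigma P^\nu{}_\beta\\
\kappa\sigma P^\nu{}_\alpha&(g_{\alpha\beta}+2u_\alpha u_\beta)u^\nu
\end{pmatrix}.
\end{equation*}
Let $G\subset\setR^{15}$ be the set of states for which $g$ is invertible,
$g^{00}<0$, $\sigma^2<1$, the matrices $(g^{ab})$ and $A^0$ are positive
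definite, and
\begin{equation}\label{eq:slow}
\det(\xi_\nu A^\nu)\neq0\quad\text{whenever}\quad
\xi\in\setR^4\setminus\{0\},\ \ g^{\mu\nu}\xi_\mu\xi_\nu\leq0.
\end{equation}
This set is open, because $\xi$ can be restricted to the unit sphere.

\begin{lem}\label{lem:G}
A state with $g=-dt^2+h$, $h$ positive definite, $g(u,u)=-1$, $u^0>0$ and
$\sigma^2<1$ belongs to $G$. In particular $0\in G$.
\end{lem}

\begin{proof}
Let $\xi$ be as in \eqref{eq:slow}. Its part orthogonal to $u$ has squared
length $g^{\mu\nu}\xi_\mu\xi_\nu+\xi(u)^2\leq\xi(u)^2$, and hence
$\xi(u)\neq0$. On a vector $(z,Y+yu)$ with $Y$ orthogonal to $u$, the
quadratic form of $\xi_\nu A^\nu$ equals
\begin{equation*}
\xi(u)\big(\kappa^2z^2+|Y|_g^2+y^2\big)+2\kappa\sigma z\,\xi(Y).
\end{equation*}
The last term has modulus at most
$|\sigma|\,|\xi(u)|\,(\kappa^2z^2+|Y|_g^2)$. So the form is definite, with
the sign of $\xi(u)$. This proves \eqref{eq:slow}, and $\xi=dt$ gives
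$A^0>0$.
\end{proof}

\subsection{The coupled system}

We divide \eqref{eq:einstein} by $-g^{00}$, multiply \eqref{eq:makino} by
$(A^0)^{-1}$, and move the Christoffel symbols to the right. The system
becomes
\begin{equation}\label{eq:system}
\Box v=F(U,\pa v),\qquad LW=Bv,
\end{equation}
with the operators
\begin{equation*}
\Box=-\pa_t^2+2b^a\pa_a\pa_t+c^{ab}\pa_a\pa_b,\qquad
L=\pa_t-M^a\pa_a,\qquad B=B^\nu\pa_\nu.
\end{equation*}
Here $b^a=-g^{0a}/g^{00}$ and $c^{ab}=-g^{ab}/g^{00}$ depend only on $v$,
while $M^a=-(A^0)^{-1}A^a$ and $B^\nu$ depend on $U$. All of them are
smooth on $G$. The source has the form
\begin{equation}\label{eq:F}
F(U,\pa v)=F_1(v)(\pa v,\pa v)+|w|^\lambda F_2(U),
\end{equation}
with $F_1,F_2$ smooth on $G$. We write $|w|^\lambda$ so that the sign of
$w$ plays no role until Section \ref{sec:proof}. If $\lambda$ is an
integer we keep $w^\lambda$.

An equation $\Box v=f$ gives the following symmetric hyperbolic system for
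$V_\nu=\pa_\nu v$:
\begin{equation}\label{eq:first}
\pa_tV_0=2b^a\pa_aV_0+c^{ab}\pa_aV_b-f,\qquad
c^{ab}\pa_tV_b=c^{ab}\pa_bV_0.
\end{equation}
Conversely, let $V$ solve \eqref{eq:first} with $V_a(0)=\pa_av(0)$. Then
$v=v(0)+\int_0^tV_0$ satisfies $\pa v=V$ and $\Box v=f$.

\subsection{Division of the symbols}

Fix a state in $G$ and replace $(\pa_t,\pa_x)$ by
$(\tau,\xi)\in\setR\times\setR^3$. With $M=M^a\xi_a$, the operators $\Box$,
$L$ and $B$ become
\begin{equation*}
q(\tau,\xi)=-\tau^2+2b^a\xi_a\tau+c^{ab}\xi_a\xi_b,\qquad
L=\tau-M,\qquad B=B^0\tau+B^a\xi_a.
\end{equation*}
Dividing $q$ by $L$ as a polynomial in $\tau$, we get
\begin{equation*}
q=LQ+E,\qquad Q=-\tau-M+2b^a\xi_a,\qquad E=q(M,\xi)=E^{ab}\xi_a\xi_b.
\end{equation*}

The remainder $E$ is elliptic. Indeed, let $\xi\neq0$. The matrix $M$ is
self-adjoint for the inner product given by $A^0$. Each eigenvalue $\tau$
of $M$ satisfies $\det(\tau A^0+\xi_aA^a)=0$, so $q(\tau,\xi)>0$ by
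\eqref{eq:slow}. Thus $E$ is self-adjoint for the same inner product and
has positive eigenvalues, which means that
\begin{equation}\label{eq:elliptic}
A^0E^{ab}\xi_a\xi_b\ \text{ is symmetric and positive definite for }
\xi\neq0.
\end{equation}

Next we put
\begin{equation*}
N=QB-qB^0,\qquad J=B-LB^0=B^a\xi_a+MB^0.
\end{equation*}
The quadratic polynomial $N$ has no term in $\tau^2$, and $J$ does not
contain $\tau$. Since $L$ commutes with $E$ and $LQ=q-E$, we have
\begin{equation}\label{eq:symbols}
LE=EL,\qquad LN=-EB+Jq.
\end{equation}

Now let $\bar U(t,x)$ be a Lipschitz function with values in $G$, which is
bounded in $H^{s+1}_{\rm loc}$ uniformly in $t$. By a \emph{coefficient} we
mean a function $\ba(\bar U)$ with $\ba\in C^\infty(G)$. We evaluate all
the above symbols at $\bar U$ and use the same letters for the
corresponding differential operators, with the coefficients on the left.

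\begin{lem}\label{lem:Z}
Suppose that $\Box v=f$, $LW=Bv$ and
$D=(\pa v,\pa_xW)\in C([0,T],H^s_{\rm loc})$. Then $Z=EW+Nv$ satisfies
\begin{equation*}
LZ=Jf+\mathcal R,
\end{equation*}
where $\mathcal R$ is a finite sum of terms $\ba_1(\pa\ba_2)\,\pa_xD$ and
$\ba_1(\pa_x^2\ba_2)\,D$ with coefficients $\ba_1,\ba_2$.
\end{lem}

\begin{proof}
By the equations,
\begin{equation*}
LZ-Jf=L(EW+Nv)-E(LW-Bv)-J\,\Box v.
\end{equation*}
Expand the right side by the Leibniz rule. The terms in which no
coefficient is differentiated cancel by \eqref{eq:symbols}. The others have
the stated form, since $E$ and $J$ contain only spatial derivatives and
\begin{equation*}
EW+Nv=\sum\ba\,\pa_xD,\quad LW-Bv=\pa_tW+\sum\ba D,\quad
\Box v=-\pa_t^2v+\sum\ba\,\pa_xD.
\end{equation*}
The computation is valid for distributions, because each third order term
is a Lipschitz function times a first derivative of
$\pa_xD\in L^2_{\rm loc}$.
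\end{proof}

\section{Properties of the weighted spaces}\label{sec:spaces}

Let $\chi_j=\sum_{|k-j|\leq2}\phi_k$. Then $0\leq\chi_j\leq1$, and
$\chi_j=1$ within distance $\frac14$ of $\supp\phi_j$. The functions
$\phi_j^{(j)}$ and $\chi_j^{(j)}$ form a bounded subset of $C_0^\infty$,
and $\supp\chi_j$ meets $\supp\phi_k$ only if $|j-k|\leq4$. It follows that
\begin{gather}
\sum_j2^{(3+2\rho)j}\big\|(\chi_jf)^{(j)}\big\|_{H^r}^2
\lesssim\|f\|_{r,\rho}^2,\label{eq:cut}\\
\Big\|\sum_jf_j\Big\|_{r,\rho}^2\lesssim
\sum_j2^{(3+2\rho)j}\big\|f_j^{(j)}\big\|_{H^r}^2
\qquad\text{if }\supp f_j\subset\supp\chi_j.\label{eq:glue}
\end{gather}
The space $H_{r,\rho}$ decreases when $r$ or $\rho$ increases, and it
contains $C_0^\infty$ as a dense subspace. The norm of $H_{0,\rho}$ is
equivalent to $\|(1+|x|)^\rho f\|_{L^2}$.

\begin{prop}\label{prop:calc}\quad
\begin{enumerate}
\item[(a)] $\|f\|_{r+1,\rho}\simeq\|f\|_{r,\rho}+\|\pa_xf\|_{r,\rho+1}$.
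\item[(b)] If $0\leq r\leq\min(r_1,r_2)$, $r_1+r_2>r+\frac32$ and
$\rho\leq\rho_1+\rho_2+\frac32$, then
\begin{equation*}
\|f_1f_2\|_{r,\rho}\lesssim\|f_1\|_{r_1,\rho_1}\|f_2\|_{r_2,\rho_2}.
\end{equation*}
\item[(c)] Let $r>\frac32$ and $\rho\geq-\frac32$. Then each
$f\in H_{r,\rho}$ is continuous and tends to zero at infinity, and
$\|f\|_{L^\infty}\lesssim\|f\|_{r,\rho}$. Moreover
\begin{equation*}
\|\Phi(f)\|_{r,\rho}\leq C(\|f\|_{L^\infty})\|f\|_{r,\rho}
\end{equation*}
if $\Phi$ is smooth and $\Phi(0)=0$, and also if $\Phi(y)=|y|^\lambda$,
$y\in\setR$, and $r<\lambda+\frac12$.
\end{enumerate}
\end{prop}

\begin{proof}
With the weights omitted, these are known facts about $H^r(\setR^3)$. See
\cite[Chapters 4 and 5]{RS}, and \cite{Kateb} for the power $|y|^\lambda$.
We apply them to the dilated pieces, using
\begin{gather*}
\pa_x\big((\phi_jf)^{(j)}\big)=2^j(\phi_j\pa_xf)^{(j)}
+\pa_x\big(\phi_j^{(j)}\big)(\chi_jf)^{(j)},\\
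\phi_jf_1f_2=(\phi_jf_1)(\chi_jf_2),\qquad
\phi_j\Phi(f)=\phi_j\Phi(\chi_jf),
\end{gather*}
and sum by \eqref{eq:cut}. For the first assertion of (c), note that the
weights $2^{(3+2\rho)j}$ are at least one.
\end{proof}

We also need one unweighted commutator estimate, which is classical. Let
$\Lambda=(1-\Delta)^{1/2}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\begin{prop}\label{prop:comm}
If $0\leq r\leq s+1$, then
$\|[\Lambda^r,m]f\|_{L^2}\lesssim\|m\|_{H^{s+1}}\|f\|_{H^{r-1}}$.
\end{prop}

\begin{proof}
We have
\begin{equation*}
|\langle\xi\rangle^r-\langle\zeta\rangle^r|\lesssim
\langle\xi-\zeta\rangle\langle\zeta\rangle^{r-1}
+\langle\xi-\zeta\rangle^{s+1}\langle\zeta\rangle^{r-1-s}.
\end{equation*}
For $|\xi-\zeta|\leq\frac12\langle\zeta\rangle$ this is the mean value
theorem, and otherwise the left side is $O(\langle\xi-\zeta\rangle^r)$. By
Young's inequality the norm of the commutator is at most a constant times
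\begin{equation*}
\|\langle\cdot\rangle\hat m\|_{L^1}\|f\|_{H^{r-1}}
+\|m\|_{H^{s+1}}\|\langle\cdot\rangle^{r-1-s}\hat f\|_{L^1}.
\end{equation*}
Since $\langle\cdot\rangle^{-s}\in L^2$, the Cauchy--Schwarz inequality
finishes the proof.
\end{proof}

\section{Energy estimates}\label{sec:energy}

Let $X_T$ be the space of all $U\in C([0,T],H_{s+1,\delta})$ with
$\pa_tU\in C([0,T],H_{s,\delta+1})$, and put
\begin{equation*}
\|U\|_T=\esssup_{0\leq t\leq T}
\big(\|U(t)\|_{s+1,\delta}+\|\pa_tU(t)\|_{s,\delta+1}\big).
\end{equation*}
In this section and the next we fix data $U_0=(v_0,W_0)$ and $v_1$ with
\begin{equation}\label{eq:hyp}
U_0\in H_{s+1,\delta},\qquad v_1,\,w_0\in H_{s,\delta+1},\qquad
U_0(\setR^3)\subset G,
\end{equation}
where $w_0$ is the first component of $W_0$. The set
$U_0(\setR^3)\cup\{0\}$ is compact, and we fix a compact neighborhood
$G_0\subset G$ of it. We linearize at the elements of
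\begin{equation*}
\mathcal B(R,T)=\{\bar U:\ \bar U(0)=U_0,\ \|\bar U\|_T\leq R\}.
\end{equation*}
Here $\bar U$ and $\pa_t\bar U$ are only required to be $L^\infty$ in time
with values in $H_{s+1,\delta}$ and $H_{s,\delta+1}$.

Constants denoted by $C_0$ may depend on the fixed data, but not on $R$,
$T$ or $\bar U$. Constants $C_R$ may also depend on $R$. The words
``$T$ small'' mean $T\leq T(R)$, for some $T(R)\in(0,1]$ which does not
depend on $\bar U$.

Let $\bar U\in\mathcal B(R,T)$. Then
$\|\bar U(t)-U_0\|_{s,\delta+1}\leq RT$. So for small $T$ the function
$\bar U$ takes values in $G_0$, and
\begin{equation}\label{eq:low}
\|\bar U(t)\|_{s,\delta}+\|\bar w(t)\|_{s,\delta+1}\leq C_0.
\end{equation}
Near $G_0$, each $\ba\in C^\infty(G)$ agrees with a function in
$C_0^\infty(\setR^{15})$. Proposition \ref{prop:calc} and the chain rule
therefore give, for each coefficient $\ba=\ba(\bar U)$,
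\begin{equation}\label{eq:coef}
\|\ba-\ba_\infty\|_{s,\delta}\leq C_0,\qquad
\|\ba-\ba_\infty\|_{s+1,\delta}+\|\pa\ba\|_{s,\delta+1}\leq C_R,
\end{equation}
where $\ba_\infty$ is the value at the state $U=0$. By Proposition
\ref{prop:calc}(b), multiplication by $\ba$ on $H_{r,\rho}$ has norm at
most $C_0$ if $r\leq s$, and at most $C_R$ if $r\leq s+1$.

\subsection{Symmetric hyperbolic systems}

We use Friedrichs' theorem in the following form \cite{Fri}; see also
\cite{Met}. Let $S^\nu$ be bounded, Lipschitz, symmetric matrices on
$[0,T]\times\setR^3$ with $S^0\geq c>0$, and let
$\mathcal L=(S^0)^{-1}S^\nu\pa_\nu$. For $Y(0)\in L^2$ and
$f\in L^1([0,T],L^2)$, the equation $\mathcal LY=f$ has a solution in
$C([0,T],L^2)$, and
\begin{equation}\label{eq:L2}
\|Y(t)\|_{L^2}\leq C_1e^{C_2t}
\Big(\|Y(0)\|_{L^2}+\int_0^t\|f\|_{L^2}\Big).
\end{equation}
Solutions in $C([0,T],L^2_{\rm loc})$ are unique and propagate with speed
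at most $C_1$, also when a bounded matrix is added to $\mathcal L$. The
constant $C_1$ depends only on $c$ and the suprema of the $S^\nu$, while
$C_2$ depends also on their Lipschitz constants.

\begin{lem}\label{lem:energy}
Let $S^\nu$ be smooth symmetric matrices on $G$ with $S^0>0$, and form
$\mathcal L$ with $S^\nu(\bar U)$. Let $0\leq r\leq s+1$ and
$\rho\in\setR$, and let $T$ be small. Then for $V(0)\in H_{r,\rho}$ and
$f\in L^1([0,T],H_{r,\rho})$ the equation $\mathcal LV=f$ has a unique
solution in $C([0,T],L^2_{\rm loc})$. It belongs to $C([0,T],H_{r,\rho})$,
and
\begin{equation}\label{eq:energy}
\sup_{t\leq T}\|V(t)\|_{r,\rho}\leq
C_0\Big(\|V(0)\|_{r,\rho}+\int_0^T\|f\|_{r,\rho}\Big).
\end{equation}
\end{lem}

\begin{proof}
Uniqueness is part of Friedrichs' theorem. Replace $S^0$ and $S^a$ by
\begin{equation*}
S^0_j=\chi_jS^0+(1-\chi_j)I,\qquad S^a_j=\chi_jS^a,
\end{equation*}
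and let $V_j$ be the $L^2$ solution with initial value $\phi_jV(0)$ and
source $\phi_jf$. The speed of propagation is at most $C_0$. So for small
$T$, independently of $j$, the support of $V_j$ stays in the interior of
$\{\chi_j=1\}$. Hence $\mathcal LV_j=\phi_jf$, and the locally finite sum
$V=\sum V_j$ is the solution.

The dilated function $V_j^{(j)}$ solves a system
$\mathcal L_jV_j^{(j)}=(\phi_jf)^{(j)}$ with the matrices $(S_j^0)^{(j)}$
and $2^{-j}(S_j^a)^{(j)}$. Write $\mathcal L_j=\pa_t-m_j^a\pa_a$. By
\eqref{eq:cut}, \eqref{eq:coef} and $\delta\geq-\frac32$, the Lipschitz
constants of these matrices and the norms $\|m_j^a\|_{H^{s+1}}$ are at most
$C_R$, uniformly in $j$. In terms of $Y=\Lambda^rV_j^{(j)}$ the system
reads
\begin{equation*}
\mathcal L_jY=[\Lambda^r,m_j^a]\pa_a\Lambda^{-r}Y+\Lambda^r(\phi_jf)^{(j)}.
\end{equation*}
By Proposition \ref{prop:comm}, the operator acting on $Y$ on the right has
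norm at most $C_R$ on $L^2$. For small $T$, \eqref{eq:L2} and a Neumann
series give a solution $Y\in C([0,T],L^2)$, and
$\Lambda^{-r}Y=V_j^{(j)}$ by uniqueness. Thus $V_j^{(j)}\in C([0,T],H^r)$
and
\begin{equation*}
\sup_{t\leq T}\big\|V_j^{(j)}\big\|_{H^r}\leq
C_0\Big(\big\|(\phi_jV(0))^{(j)}\big\|_{H^r}
+\int_0^T\big\|(\phi_jf)^{(j)}\big\|_{H^r}\Big).
\end{equation*}
Multiply by $2^{(3/2+\rho)j}$ and take the $\ell^2$ norm in $j$.
Minkowski's inequality and \eqref{eq:glue} show that $\sum V_j$ converges
in $C([0,T],H_{r,\rho})$ and that \eqref{eq:energy} holds.
\end{proof}

\subsection{The elliptic estimate}

Let $\mathcal E=\mathcal E^{ab}\pa_a\pa_b$ have bounded Lipschitz matrix
coefficients on $\setR^3$, with $\mathcal E^{ab}\xi_a\xi_b\geq c|\xi|^2I$
and $c>0$. G\aa rding's inequality, applied to $\pa_xY$, gives the
classical estimate
\begin{equation}\label{eq:H2}
\|Y\|_{H^2}\leq C\big(\|\mathcal EY\|_{L^2}+\|Y\|_{L^2}\big),\qquad
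Y\in H^2,
\end{equation}
where $C$ depends only on $c$ and the $W^{1,\infty}$ norm of the
coefficients \cite[Chapters 3 and 4]{GM}.

\begin{lem}\label{lem:elliptic}
For small $T$, all $t\leq T$ and all $W\in H_{s+1,\delta}$,
\begin{equation*}
\|W\|_{s+1,\delta}\leq
C_0\big(\|E(t)W\|_{s-1,\delta+2}+\|W\|_{s,\delta}\big).
\end{equation*}
\end{lem}

\begin{proof}
First let $t=0$, where the coefficients depend only on $U_0$. Put
\begin{equation*}
W_j=(\phi_jW)^{(j)},\qquad
\mathcal E_j^{ab}=\big(\chi_jA^0E^{ab}+(1-\chi_j)\delta^{ab}I\big)^{(j)}.
\end{equation*}
By \eqref{eq:elliptic} and the compactness of $G_0$, the operators
$\mathcal E_j$ have a common constant $c$. By \eqref{eq:cut}, the matrices
$\mathcal E_j^{ab}-\delta^{ab}I$ are bounded in $H^{s+1}$ by $C_0$. We
apply \eqref{eq:H2} to $\Lambda^{s-1}W_j$ and commute, first with
$\Lambda^{s-1}$ by Proposition \ref{prop:comm} and then with $\phi_j$ by
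the Leibniz rule:
\begin{align*}
\|W_j\|_{H^{s+1}}
&\leq C_0\big(\|\mathcal E_jW_j\|_{H^{s-1}}+\|W_j\|_{H^s}\big)\\
&\leq C_0\Big(2^{2j}\big\|(\phi_jA^0EW)^{(j)}\big\|_{H^{s-1}}
+\big\|(\chi_jW)^{(j)}\big\|_{H^s}\Big).
\end{align*}
Summing the squares with the weights $2^{(3+2\delta)j}$ proves the lemma
for $t=0$. By \eqref{eq:coef},
$\|E^{ab}(t)-E^{ab}(0)\|_{s,\delta+1}\leq C_RT$. Hence
\begin{equation*}
\|(E(t)-E(0))W\|_{s-1,\delta+2}\leq C_RT\|W\|_{s+1,\delta},
\end{equation*}
and for small $T$ this error is absorbed by the left side.
\end{proof}

\subsection{The linearized system}

We can now solve the linearization of \eqref{eq:system} without losing a
derivative.

\begin{prop}\label{prop:linear}
Let $\bar U\in\mathcal B(R,T)$ with $T$ small. For arbitrary
$U(0)\in H_{s+1,\delta}$, $\pa_tv(0)\in H_{s,\delta+1}$ and
$f\in L^1([0,T],H_{s,\delta+1})$, the system
\begin{equation}\label{eq:linear}
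\Box v=f,\qquad LW=Bv,
\end{equation}
with coefficients evaluated at $\bar U$, has a unique solution
$U=(v,W)\in X_T$. It satisfies $\|U\|_T\leq C_0\mathcal I$, where
\begin{equation*}
\mathcal I=\|U(0)\|_{s+1,\delta}+\|\pa_tv(0)\|_{s,\delta+1}
+\int_0^T\|f\|_{s,\delta+1}.
\end{equation*}
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:energy}, applied to \eqref{eq:first}
and then to $L$. By linearity and density it suffices to prove existence
and the estimate when the data and $f$ are smooth and compactly supported.
In that case Lemma \ref{lem:energy} with $r=s+1$ gives first $\pa v$ and
then $W$ in $C([0,T],H_{s+1,\delta+1})$. The equation for $W$ gives
$\pa_tW\in C([0,T],H_{s,\delta+1})$, so $U\in X_T$.

We turn to the estimate. Lemma \ref{lem:energy} for \eqref{eq:first}, and
integration in time, give
\begin{equation}\label{eq:a}
\|\pa v\|_{s,\delta+1}\leq C_0\mathcal I,\qquad
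\|U\|_{s,\delta}\leq\mathcal I+T\|U\|_T.
\end{equation}
Let $Z$ and $\mathcal R$ be as in Lemma \ref{lem:Z}. Apart from a
coefficient, each term of $\mathcal R$ has one factor in $H_{s,\delta+1}$,
namely $\pa\ba_2$ or $D$, and one in $H_{s-1,\delta+2}$, namely $\pa_xD$ or
$\pa_x^2\ba_2$. By Proposition \ref{prop:calc} and \eqref{eq:coef},
\begin{equation*}
\|\mathcal R\|_{s-1,\delta+2}\leq C_R\|U\|_T,\qquad
\|Z(0)\|_{s-1,\delta+2}+\int_0^T\|Jf\|_{s-1,\delta+2}\leq C_0\mathcal I.
\end{equation*}
Lemma \ref{lem:energy} with $r=s-1$ now yields
\begin{equation*}
\|Z\|_{s-1,\delta+2}\leq C_0\mathcal I+C_RT\|U\|_T.
\end{equation*}
Since $N$ does not contain $\pa_t^2$, \eqref{eq:a} gives
$\|Nv\|_{s-1,\delta+2}\leq C_0\mathcal I$. We insert $EW=Z-Nv$ in Lemma
\ref{lem:elliptic} and obtain
\begin{equation}\label{eq:b}
\|W\|_{s+1,\delta}\leq C_0\mathcal I+C_RT\|U\|_T.
\end{equation}
The same bound holds for $\|v\|_{s+1,\delta}$, by \eqref{eq:a} and
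Proposition \ref{prop:calc}(a). It holds for
$\|\pa_tW\|_{s,\delta+1}$ by \eqref{eq:a}, \eqref{eq:b} and the equation
$\pa_tW=M^a\pa_aW+B^\nu\pa_\nu v$. Altogether
$\|U\|_T\leq C_0\mathcal I+C_RT\|U\|_T$, and we take $C_RT\leq\frac12$.
\end{proof}

\section{The iteration}\label{sec:iteration}

\begin{thm}\label{thm:system}
Assume \eqref{eq:hyp}. Then for some $T>0$ the system \eqref{eq:system} has
a unique solution $U\in X_T$ with $U(0)=U_0$ and $\pa_tv(0)=v_1$. It takes
values in $G_0$.
\end{thm}

\begin{proof}
For $\bar U\in\mathcal B(R,T)$, let $\Psi(\bar U)\in X_T$ be the solution
of \eqref{eq:linear} with these data and with $f=F(\bar U,\pa\bar v)$.

\medskip\noindent\textbf{Step 1.} \emph{Boundedness.}
By \eqref{eq:F}, \eqref{eq:low} and Proposition \ref{prop:calc}, we have
$\|f\|_{s,\delta+1}\leq C_R$. This is where the upper bound on $s$ is used.
Proposition \ref{prop:linear} gives
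\begin{equation*}
\|\Psi(\bar U)\|_T\leq
C_0\big(\|U_0\|_{s+1,\delta}+\|v_1\|_{s,\delta+1}\big)+C_RT.
\end{equation*}
So for every sufficiently large $R$, and $T$ small, $\Psi$ maps
$\mathcal B(R,T)$ into itself. This set contains the constant function
$\bar U(t)=U_0$.

\medskip\noindent\textbf{Step 2.} \emph{Contraction.}
On $\mathcal B(R,T)$ we use the metric
\begin{equation*}
d(\bar U,\bar U')=\esssup_{t\leq T}\big(\|\bar U-\bar U'\|_{0,\delta+1}
+\|\pa(\bar v-\bar v')\|_{0,\delta+1}\big).
\end{equation*}
It is finite because $\bar U$ and $\bar U'$ agree at $t=0$. It is complete
because the bound $\|\bar U\|_T\leq R$ passes to limits, by weak-$*$
compactness.

Let $U=\Psi(\bar U)$, $U'=\Psi(\bar U')$ and $d=d(\bar U,\bar U')$. A prime
on an operator or on $f$ indicates evaluation at $\bar U'$. The difference
$U-U'$ has zero data and satisfies
\begin{align*}
\Box(v-v')&=(f-f')+(\Box'-\Box)v',\\
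L(W-W')&=B(v-v')+(B-B')v'+(L'-L)W'.
\end{align*}
The function $F$ is locally Lipschitz, since $\lambda\geq1$, and the first
derivatives of $\bar U$, $\bar U'$ and $U'$ are bounded by $C_R$. Hence
$f-f'$, $(B-B')v'$ and $(L'-L)W'$ have norm at most $C_Rd$ in
$H_{0,\delta+1}$. The coefficients of $\Box$ depend only on the metric, so
\begin{equation*}
|(\Box'-\Box)v'|\leq C_0|\bar v-\bar v'|\,|\pa_x\pa v'|.
\end{equation*}
By Proposition \ref{prop:calc}(a) and (b),
\begin{equation*}
\|(\Box'-\Box)v'\|_{0,\delta+1}\leq
C_0\|\bar v-\bar v'\|_{1,\delta}\|\pa_x\pa v'\|_{s-1,\delta+2}\leq C_Rd.
\end{equation*}
Lemma \ref{lem:energy} with $r=0$ now bounds first $\pa(v-v')$ and then
$W-W'$ by $C_RTd$ in $H_{0,\delta+1}$. Integration in time does the same
for $v-v'$. Thus $d(U,U')\leq C_RTd$, and $\Psi$ is a contraction for small
$T$. Its fixed point solves \eqref{eq:system}. It lies in $X_T$ because it
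is in the range of $\Psi$.

\medskip\noindent\textbf{Step 3.} \emph{Uniqueness.}
Let $U'\in X_T$ be another solution, and let $[0,t_0]$ be the largest
interval on which it agrees with $U$. Suppose that $t_0<T$. The common data
at $t_0$ satisfy \eqref{eq:hyp}, so we may take $t_0$ as the initial time.
For large $R$ and small $T'$, both solutions are fixed points of $\Psi$ in
$\mathcal B(R,T')$. By Step 2 they agree beyond $t_0$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

At $t=0$ we have $(u^0)^2=1+h_{ab}u^au^b$, and $u^0\to1$ at infinity. Hence
$u^0\geq1$, and $U_0$ takes values in $G$ by Lemma \ref{lem:G}. By
\eqref{eq:data} and Proposition \ref{prop:calc}, $v_1\in H_{s,\delta+1}$.
So \eqref{eq:hyp} holds, and Theorem \ref{thm:system} gives a unique
solution $U\in X_T$ of \eqref{eq:system}. It satisfies \eqref{eq:gclass},
and also \eqref{eq:Wclass} because $W_0\in H_{s,\delta+1}$.

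Next we prove \eqref{eq:physical}. The function $U$ is $C^1$ with bounded
derivatives and takes values in $G_0$. So $\sigma^2<1$, and $u^0$ has a
positive lower bound, since $\kappa^2u^0$ is a diagonal entry of $A^0$.
Every point therefore lies on an integral curve of $u$ which starts at
$t=0$. Put $n=g_{\alpha\beta}u^\alpha u^\beta+1$. Then
\begin{equation*}
u^\alpha P^\nu{}_\alpha=nu^\nu,\qquad
u^\alpha(g_{\alpha\beta}+2u_\alpha u_\beta)=(2n-1)u_\beta.
\end{equation*}
The first line of \eqref{eq:makino}, and the second line contracted with
$u^\alpha$, give
\begin{equation*}
u^\nu\pa_\nu w=-\Big(\frac{\sqrt{\gamma K}}{\kappa}
P^\nu{}_\beta\nabla_\nu u^\beta\Big)w,\qquad
u^\nu\pa_\nu n=2u^\nu\big(\pa_\nu n+\kappa\sigma\pa_\nu w\big)\,n.
\end{equation*}
Along the integral curves these are linear homogeneous equations for $w$
and $n$ with bounded continuous coefficients. Hence $w\geq0$ and $n=0$. In
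particular $|w|^\lambda=w^\lambda$, so \eqref{eq:einstein} holds, and
\eqref{eq:euler} follows from \eqref{eq:split}.

Since $n=0$, the system \eqref{eq:makino} reduces to
\begin{equation*}
u^\nu\pa_\nu w=-\frac\sigma\kappa\nabla_\nu u^\nu,\qquad
u^\nu\pa_\nu u^\alpha+\Gamma^\alpha_{\mu\nu}u^\mu u^\nu
=-\kappa\sigma P^{\nu\alpha}\pa_\nu w.
\end{equation*}
Let $e_0=(1,0,0,0)$ and write $u=e_0+(u-e_0)$ on the left. We see that the
quantities in \eqref{eq:extra} are sums of terms $\ba(U)\,W\,\pa U$. Both
$W$ and $\pa U$ belong to $C([0,T],H_{s,\delta+1})$, so \eqref{eq:extra}
follows from Proposition \ref{prop:calc}(b). This proves Theorem
\ref{thm:main} for $\mathcal M=\setR^3$.

\medskip
For a general $\mathcal M$ we keep the functions $\phi_j,\chi_j$ with large
$j$ in each end. We complete the $\phi_j$ to a partition of unity by
finitely many functions supported in coordinate balls. For each of these we
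choose a cutoff $\chi_j$ in the same ball, equal to one near
$\supp\phi_j$, and we omit the dilation and the weight. Section
\ref{sec:spaces} then holds as before. We express tensors in
$\hat h$-orthonormal frames, so that the set $G$ and the algebra of Section
\ref{sec:system} are unchanged. The only new terms are of lower order and
are supported in a fixed compact set. They occur in three places.

\begin{enumerate}
\item[1.] In a coordinate ball, $\pa_a$ is a smooth vector field plus a
smooth matrix. In Lemma \ref{lem:energy} this adds a zero order term. After
multiplication by $\chi_j$ it has norm at most $C_R$ on $H^r$, and it joins
the commutator in the Neumann series. In Lemma \ref{lem:elliptic} it adds
terms of order at most one, which at $t=0$ are bounded by
$C_0\|W\|_{s,\delta}$.
\item[2.] The $\pa_a$ commute with $\pa_t$, so \eqref{eq:first} is
unchanged, but they do not commute with each other. This adds to
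$\mathcal R$ multiples of $U$ and $D$ by coefficients and smooth compactly
supported tensors. These terms obey the same bound $C_R\|U\|_T$.
\item[3.] The curvature term in $H$ is bounded in $H_{s,\delta+1}$ by $C_R$
and is pointwise Lipschitz in $v$. These are the two properties of $F$ used
in Section \ref{sec:iteration}.
\end{enumerate}
All the estimates therefore remain valid, and Theorem \ref{thm:main} is
proved. \qed

\section{Appendix: the weight of the fluid}

We prove Proposition \ref{prop:sharp}. The data are induced on a spacelike
hypersurface of Minkowski space which has a sequence of small bumps of unit
width going to infinity.

Let $\theta=\Delta^k\theta_*$, where
$0\neq\theta_*\in C_0^\infty(\{|x|<1\})$ and $2k\geq s+1$. For $j\geq1$ put
$\theta_j(x)=\theta(x^1-2^j,x^2,x^3)$, so that $\chi_j=1$ on
$\supp\theta_j$. If $0\leq r\leq s+1$, then
$|\xi|^{-r}\hat\theta\in L^2$. Plancherel's theorem, scaling and
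\eqref{eq:cut} give
\begin{equation}\label{eq:test}
\Big|\int f\theta_j\Big|\lesssim\|\chi_jf\|_{\dot H^r}
\leq2^{(3/2-r)j}\big\|(\chi_jf)^{(j)}\big\|_{H^r}
\lesssim2^{-(r+\rho)j}\|f\|_{r,\rho}.
\end{equation}

Put
\begin{equation*}
\zeta=\sum_{j\geq j_0}\varepsilon_j\theta_j,\qquad
\varepsilon_j=j^{-1}2^{-(s+1+\delta)j},
\end{equation*}
with $j_0$ so large that $|\pa_x\zeta|\leq\frac12$. The graph
$x^0=\zeta(x)$ in Minkowski space has the fundamental forms
\begin{equation*}
h_{ab}=\delta_{ab}-\pa_a\zeta\,\pa_b\zeta,\qquad
K_{ab}=-(1-|\pa_x\zeta|^2)^{-1/2}\pa_a\pa_b\zeta.
\end{equation*}
By the Gauss and Codazzi equations they satisfy the vacuum constraints. We
take $W_0=0$. On the $j$-th bump, $h_{ab}-\delta_{ab}$, $K_{ab}$ and each
of their derivatives are $O(\varepsilon_j)$. So \eqref{eq:glue} gives
\begin{equation*}
\|h_{ab}-\delta_{ab}\|_{s+1,\delta}^2+\|K_{ab}\|_{s,\delta+1}^2
\lesssim\sum_j2^{2(s+1+\delta)j}\varepsilon_j^2<\infty,
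\end{equation*}
and the hypotheses of Theorem \ref{thm:main} hold.

We may assume $\delta<\delta'\leq\delta+1$, and we put $m=s+1+\delta'$. On
the $j$-th bump $\tr_hK=-\varepsilon_j\Delta\theta_j+O(\varepsilon_j^3)$.
Hence
\begin{equation}\label{eq:big}
2^{mj}\int(\tr_hK)\,\theta_j
=2^{mj}\big(\varepsilon_j\|\pa_x\theta\|_{L^2}^2+O(\varepsilon_j^3)\big)
\longrightarrow\infty.
\end{equation}

Now take any solution as in the proposition. Differentiating
$g_{\alpha\beta}u^\alpha u^\beta=-1$ at $t=0$, where $u=e_0$, we get
\begin{equation*}
\pa_tu^0(0)=\tfrac12\pa_tg_{00}(0)=\tr_hK.
\end{equation*}
By \eqref{eq:test} and \eqref{eq:big}, this function is not in
$H_{s,\delta'+1}$. That is the first assertion.

For the second, suppose that $W\in C([0,T],H_{s+1,\delta'})$. We decrease
$T$ so that $U$ takes values in $G_0$. The first equation of
\eqref{eq:split} then shows that $w\equiv0$. Put $\varphi=g_{00}+1$. By the
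normalization of $u$,
\begin{equation*}
\varphi=-2g(e_0,u-e_0)-g(u-e_0,u-e_0)\in C([0,T],H_{s+1,\delta'}),
\end{equation*}
and by \eqref{eq:einstein},
\begin{equation*}
\pa_t^2\varphi=c^{ab}\pa_a\pa_b\varphi+2b^a\pa_a\pa_t\varphi
+H_{00}/g^{00}.
\end{equation*}
Since $b^a(0)=0$, we have $b^a\in C([0,T],H_{s,\delta+1})$. By Proposition
\ref{prop:calc}, the three terms on the right are bounded in
$H_{s-1,\delta'+2}$, $H_{s-1,\delta+3}$ and $H_{s,\delta+2}$ respectively.
In each of these spaces the sum of the two indices is at least $m$. So by
\eqref{eq:test} the functions $y_j(t)=\int\varphi(t)\theta_j$ satisfy
$|y_j|+|y_j''|\lesssim2^{-mj}$ on $[0,T]$. Taylor's formula gives
$|y_j'(0)|\lesssim2^{-mj}$. But $y_j'(0)=2\int(\tr_hK)\theta_j$, and this
contradicts \eqref{eq:big}. \qed

\begin{thebibliography}{99}

\bibitem{BGP} F.~Bouchut, F.~Golse and C.~Pallard, \emph{Nonresonant
smoothing for coupled wave + transport equations and the Vlasov--Maxwell
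system}, Rev. Mat. Iberoamericana \textbf{20} (2004), 865--892.

\bibitem{BK} U.~Brauer and L.~Karp, \emph{Local existence of solutions of
self gravitating relativistic perfect fluids}, Comm. Math. Phys.
\textbf{325} (2014), 105--141. Statements and numbers are quoted from
arXiv:1112.2405.

\bibitem{BK2} U.~Brauer and L.~Karp, \emph{Continuity of the flow map for
symmetric hyperbolic systems and its application to the Euler--Poisson
system}, arXiv:1811.05279.

\bibitem{Fri} K.~O.~Friedrichs, \emph{Symmetric hyperbolic linear
differential equations}, Comm. Pure Appl. Math. \textbf{7} (1954),
345--392.

\bibitem{GM} M.~Giaquinta and L.~Martinazzi, \emph{An introduction to the
regularity theory for elliptic systems, harmonic maps and minimal graphs},
2nd ed., Edizioni della Normale, Pisa, 2012.

\bibitem{GS} R.~T.~Glassey and W.~A.~Strauss, \emph{Singularity formation
in a collisionless plasma could occur only at high velocities}, Arch.
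Rational Mech. Anal. \textbf{92} (1986), 59--90.

\bibitem{HS} M.~Had\v zi\'c and J.~Speck, \emph{The global future stability
of the FLRW solutions to the dust-Einstein system with a positive
cosmological constant}, J. Hyperbolic Differ. Equ. \textbf{12} (2015),
87--188; arXiv:1309.3502.

\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The large scale
structure of space-time}, Cambridge University Press, 1973.

\bibitem{HKM} T.~J.~R.~Hughes, T.~Kato and J.~E.~Marsden, \emph{Well-posed
quasi-linear second-order hyperbolic systems with applications to nonlinear
elastodynamics and general relativity}, Arch. Rational Mech. Anal.
\textbf{63} (1977), 273--294.

\bibitem{Kar} L.~Karp, \emph{On the well-posedness of the vacuum Einstein's
equations}, J. Evol. Equ. \textbf{11} (2011), 641--673; arXiv:0906.2918.

\bibitem{Kateb} D.~Kateb, \emph{On the boundedness of the mapping
$f\mapsto|f|^\mu$, $\mu>1$, on Besov spaces}, Math. Nachr.
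\textbf{248/249} (2003), 110--128.

\bibitem{Kat} T.~Kato, \emph{The Cauchy problem for quasi-linear symmetric
hyperbolic systems}, Arch. Rational Mech. Anal. \textbf{58} (1975),
181--205.

\bibitem{Mak} T.~Makino, \emph{On a local existence theorem for the
evolution equation of gaseous stars}, in: Patterns and Waves,
North-Holland, Amsterdam, 1986, 459--479.

\bibitem{Met} G.~M\'etivier, \emph{$L^2$ well-posed Cauchy problems and
symmetrizability of first order systems}, J. \'Ec. polytech. Math.
\textbf{1} (2014), 39--70.

\bibitem{Oli} T.~A.~Oliynyk, \emph{The Newtonian limit for perfect fluids},
Comm. Math. Phys. \textbf{276} (2007), 131--188.

\bibitem{Ren} A.~D.~Rendall, \emph{The initial value problem for a class of
general relativistic fluid bodies}, J. Math. Phys. \textbf{33} (1992),
1047--1053.

\bibitem{RS} T.~Runst and W.~Sickel, \emph{Sobolev spaces of fractional
order, Nemytskij operators, and nonlinear partial differential equations},
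de Gruyter, Berlin, 1996.

\bibitem{Tri} H.~Triebel, \emph{Spaces of Kudrjavcev type I, II}, J. Math.
Anal. Appl. \textbf{56} (1976), 253--277 and 278--287.

\end{thebibliography}

\end{document}
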